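\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Dr}{\mathfrak{Dr}}
\newcommand{\kR}{\kappa^{\R}}
\newcommand{\device}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\board}[8]{\begin{tikzpicture}[scale=.27,baseline=0pt]
 \foreach \x in {#1,...,#2}{\foreach \y in {#3,...,#4}{\fill[red!40] (\x,\y) circle (.3);}}
 \foreach \x/\y in {#5}{\draw[fill=white] (\x-.4,\y-.4) rectangle (\x+.4,\y+.4);}
 \foreach \x/\y in {#6}{\fill (\x,\y) circle (.37);}
 \foreach \x/\y in {#7}{\fill (\x,\y) circle (.47);\fill[white] (\x,\y) circle (.17);}
 \node at (0,#3-1) {\tiny 0};\node at (#1-1,0) {\tiny 0};
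 \node at (0,#3-2.3) {\small #8};
\end{tikzpicture}}

\begin{document}

\begin{center}
{\bf UNCOUNTABLE GAME VALUES IN INFINITE DRAUGHTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\centerline{\bf Abstract}
\noindent
Game values in infinite chess are always countable, and so are the values previously found in infinite draughts. We prove that the game values of infinite draughts are exactly the ordinals below $\kR$, the least ordinal $\kappa$ for which $L_\kappa(\R)$ is admissible, and that the winning positions form a complete inductive set of reals. Uncountable values occur already in positions made of finitely many periodic patterns. One such position has value exactly $\omega_1$, and no projective ordinal bounds their values. Every sentence of second-order arithmetic is equivalent to the assertion that Red wins a certain position of this kind. In particular, there is one whose outcome is independent of ZFC and can be changed by forcing, and another that Red wins if and only if projective determinacy holds.

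\vskip 25pt

A player who is certain to lose may still be able to put off defeat for a very long time. On an infinite board the delay is measured by an ordinal, the game value of the position. Evans and Hamkins \cite{EH} asked how large these ordinals can be in infinite chess, and called their supremum the omega one of chess. It is at most $\omega_1$, because a chess player never has more than countably many moves to choose from, and they attained this bound in three dimensions. In the plane they gave a position of value $\omega^3$, which was improved to $\omega^4$ in \cite{EHP}. Bolan and Tsevas \cite{BT} have now realized every countable ordinal in the plane, using infinitely many pieces. The question has also been asked of other games. Hamkins and Leonessi showed that only finite values occur in infinite Hex \cite{Hex}, and that every countable ordinal occurs in infinite draughts \cite{HL}.

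None of these results goes past $\omega_1$. In draughts, however, the argument for the upper bound does not apply. One turn may consist of infinitely many jumps, and the binary tree position of \cite{HL} shows that a player may have continuum many such moves available. The theorem of Hamkins and Leonessi is optimal for play with countably many options at each turn, but it does not determine the omega one of the game itself.

We determine it in this article. Theorem \ref{Main} says that the omega one of infinite draughts is $\kR$, the ordinal that stands to the real numbers as the Church--Kleene ordinal stands to the natural numbers. It also identifies the supremum for computable positions, which is itself uncountable, and shows that positions with a finite, periodic description reach the same supremum. In section \ref{Independence} we draw consequences that have no counterpart in chess. The assertion that White wins a given computable chess position is $\Pi^1_1$, so forcing cannot affect it. In draughts there is a periodic position that Red wins in $L$ and no longer wins once a Cohen real has been added.

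Having many moves is not enough by itself. An infinite jump can record a real number on the board, but the record must afterwards be read. There is also a more serious obstacle. If Red is to make infinite jumps, the board must carry infinitely many black pieces with room to move, and yet she wins only if after finitely many turns Black has no move at all. We shall arrange that these pieces can be gathered up in one final jump, which Red is at liberty to make only when she has won a game played with real numbers.

We use the rules of \cite{HL} without change. Only the dark squares matter, and we turn the board so that they form $\Z^2$, with adjacent squares lying one step north, east, south or west of each other. Red pawns move north and east, black pawns move south and west, and kings move in all four directions. There is no promotion. A piece may step to an adjacent empty square, or it may jump over an adjacent enemy piece to an empty square just beyond, capturing that piece. A player who can jump must do so, and must keep jumping with the same piece for as long as possible, but may choose freely among the available jumps. If the jumping never ends, then the jumping piece leaves the board along with everything it has captured. A player with no legal move loses, and infinite play is a draw.

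A {\it position} is an arrangement of pieces together with the player to move, and we regard it as a real. It is {\it semilinear} if the set of squares occupied by each kind of piece is a finite union of sets of the form $\{a+n_1b_1+\cdots+n_mb_m\mid n_1,\dots,n_m\in\omega\}$. Such a position is specified by finitely many integers. A position is {\it definable} if it is definable without parameters in second-order arithmetic. Semilinear positions are computable, and computable positions are definable. We work in ZFC.

Several ingredients come from earlier work. The ladder, on which Black must select one of infinitely many exits or lose, is from \cite{HL}, following \cite{EH}. Forced captures have been used to drive circuits in the complexity theory of finite checkers \cite{FGJSY,Robson,BCDDL}, and the view of a long jump as an Eulerian trail is in \cite{FGJSY}. The evaluation of inductive definitions by games is classical \cite{Mos}, and the method of letting one player write out a computation while the other looks for a mistake is familiar from the theory of alternation \cite{CKS}.

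\section{Game values and the omega one of draughts}

\begin{definition}\rm
The {\it game value} $v(p)$ for Red is defined by recursion. If Black is to move and all of his moves lead to positions with a value, then $v(p)$ is the supremum of those values. In particular, it is $0$ when he has no move. If Red is to move and some move of hers leads to a position with a value, then $v(p)$ is the successor of the least such value.
\end{definition}

Red has a winning strategy exactly when the position has a value \cite{EH,HL}. The values form an initial segment of the ordinals. For suppose that $\gamma$ is the least value that is at least $\alpha$, and that $\gamma>\alpha$. If Black is to move in a position of value $\gamma$, then he has a move to a value above $\alpha$, which must be $\gamma$ again. So we may assume that Red is to move, and then her best move produces a value in $[\alpha,\gamma)$, a contradiction.

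\begin{definition}\rm
The {\it omega one of draughts} $\boldsymbol\omega_1^{\Dr}$ is the supremum of the game values of all positions that have one. We write $\omega_1^{\Dr,s}$, $\omega_1^{\Dr,c}$ and $\omega_1^{\Dr,d}$ for the corresponding suprema over the semilinear, computable and definable positions.
\end{definition}

To name these ordinals we need inductive definitions. Let $\varphi(\vec v,X)$ be a formula of second-order arithmetic, where the variables $\vec v$ range over natural numbers or over reals in $2^\omega$, and where $X$ is a new relation symbol occurring only positively. Put
$$I_\varphi^{<\alpha}=\bigcup_{\beta<\alpha}I_\varphi^\beta,\qquad I_\varphi^\alpha=\{\vec a\mid\varphi(\vec a,I_\varphi^{<\alpha})\},\qquad I_\varphi=\bigcup_\alpha I_\varphi^\alpha.$$
The {\it stage} $|\vec a|_\varphi$ of $\vec a\in I_\varphi$ is the least $\alpha$ with $\vec a\in I_\varphi^\alpha$. A set is {\it inductive} if it is obtained from some $I_\varphi$ by fixing some of the arguments. The ordinal $\kR$ is the supremum of $|\vec a|_\varphi+1$ over all $\varphi$ and all $\vec a\in I_\varphi$. It is also the least $\kappa$ such that $L_\kappa(\R)$ is admissible \cite{BGM,Mos}, although we shall use only the definition. Call $\vec a$ {\it parameter-free} if all its real entries are identically zero, and let $\kappa_0$ be the same supremum taken over parameter-free tuples.

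\begin{observation}\label{Size}
The ordinals $\kappa_0\leq\kR$ are limit ordinals below $(2^{\aleph_0})^+$, and $\kappa_0$ exceeds the rank of every projective well-founded relation on the reals. In particular, $\omega_1<\kappa_0$.
\end{observation}

\begin{proof}
We may {\it tag} an induction by adding a number argument. Tuples with tag $0$ are governed by $\varphi$ and keep their stages, while tuples with tag $1$ are governed by some positive condition on those with tag $0$. The condition that $\vec a$ has entered gives the stage $|\vec a|_\varphi+1$, and so both ordinals are limits. The upper bound holds because each of the countably many formulas has at most continuum many stages.

If $\prec$ is a definable well-founded relation, then the formula $\forall b\,(b\prec a\to X(b))$ gives each real its rank as its stage. The condition that all reals have entered then gives a parameter-free tuple a stage at least the rank of $\prec$. Apply this to the disjoint sum of all well-founded $\boldsymbol\Sigma^1_n$ relations, which is definable by means of a universal set.
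\end{proof}

\begin{theorem}\label{Upper}
The set of positions won by Red is inductive. Every game value is less than $\kR$, and the value of a definable position is less than $\kappa_0$.
\end{theorem}

\begin{proof}
Write $p\to q$ if a legal move leads from $p$ to $q$. This is expressible in second-order arithmetic, since a move is a finite or infinite sequence of squares. On positions with Black to move, consider
$$\varphi(p,X):\qquad\forall q\,\bigl(\text{if }p\to q\text{, then }\exists p'\,(q\to p'\text{ and }X(p'))\bigr).$$
By induction, $p\in I_\varphi^\alpha$ if and only if $v(p)\leq\alpha$. Thus values are stages. Positions $q$ with Red to move are included by tagging, with the condition $\exists p'\,(q\to p'\text{ and }X(p'))$. If a position is definable, we may substitute its definition into the tagged condition, and obtain a parameter-free tuple whose stage is at least its value.
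\end{proof}

Our main theorem is that these bounds are attained.

\begin{theorem}\label{Main}\
\begin{enumerate}
\item The game values of infinite draughts are exactly the ordinals below $\kR$. Thus $\boldsymbol\omega_1^{\Dr}=\kR$.
\item $\omega_1^{\Dr,s}=\omega_1^{\Dr,c}=\omega_1^{\Dr,d}=\kappa_0<\kR$.
\item There is a semilinear position with value exactly $\omega_1$.
\item From $\varphi$ and $\vec a$ one can compute a position that Red wins if and only if $\vec a\in I_\varphi$, and this position is semilinear when $\vec a$ is parameter-free. Hence the set of positions won by Red is a complete inductive set.
\end{enumerate}
\end{theorem}

\section{Infinite positions with forced play}\label{Devices}

Our positions will be crowded. From now on, {\it every square that is not mentioned holds a red pawn}. We call an empty square a {\it hole}. Two facts suffice to analyze captures by red pawns and by black pieces.
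\begin{itemize}
\item A red pawn can capture a black piece just when it stands immediately west of the piece and there is a hole immediately east, or it stands immediately south and there is a hole immediately north.
\item A black piece can jump in one of its permitted directions just when the next square is red and the one after is a hole.
\end{itemize}
A black piece is {\it frozen} if it cannot step, jump or be captured. For example, a king is frozen if the two nearest squares in each direction hold red pawns. The {\it class} of a square is its pair of coordinates modulo $2$, and a jumping piece stays in its class. The reflection $(x,y)\mapsto(y,x)$ preserves the rules.

A {\it channel} is a path of holes, each two steps from the last in a straight line, with red pawns on the squares between. A black king that jumps along a channel is a {\it runner}. A {\it track} is a similar path with black pawns on the squares between, along which a red piece may jump. We specify channels and tracks by listing their holes.

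Outside the devices described below, we observe the following {\it spacing convention}. Channels and tracks consist of straight stretches of length at least $10$. Two stretches either have a common end hole, where they form a turn, a junction or a crossing, or else they are at least $10$ apart. A channel and a track meet only by crossing straight through a common hole.

At such a crossing a runner has black pawns or holes on either side, and so it goes straight on. For the corresponding reason, a red piece on the track cannot turn into the channel. Neither passage disturbs the other. Moreover, a pawn on a track has holes on two opposite sides and red pawns two deep on the other two sides. It can step, but it cannot capture or be captured, and this remains so when other pieces along the channels and tracks have been removed.

The idea is that both players will have a capture at every turn, so that neither is ever free to step. The first player to be left without a capture will profit from it. We now describe the devices, which are shown in figure \ref{FigDevices}. Each may be translated or reflected.

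\begin{figure}[t]
\centering
\board{-5}{4}{-3}{4}{0/0,2/0,4/0,-1/2,-1/4}{}{-3/0}{relay}\hfil
\board{-5}{6}{-5}{4}{0/0,2/0,4/0,6/0,0/1,-1/2,-1/4,2/-1,4/-1,4/-3,4/-5}{}{-3/0,0/-3}{fork}\hfil
\board{-4}{4}{-3}{4}{0/0,2/0,4/0}{-2/0,-1/-1,-1/2}{}{trap}

\medskip
\board{-4}{4}{-3}{4}{0/-3,0/-1,0/1,0/3,2/0,4/0}{}{-2/0}{trip}\hfil
\board{-5}{5}{-3}{4}{1/-3,1/-1,1/1,3/1,5/1,-1/2,-1/4}{0/0}{-3/0}{signal}\hfil
\board{-5}{4}{-3}{5}{0/-3,0/-1,0/1,0/3,0/5,2/0,4/0,-1/2,-1/4,-3/4,-5/4}{0/-2,0/0,0/2,0/4}{-3/0}{track test}

\medskip
\board{-3}{5}{-5}{4}{0/-5,0/-3,0/-1,0/1,0/3,5/2,3/2,1/2,1/0,-1/0,-3/0,1/-3,1/-5,3/-5,5/-5}{}{3/-1}{channel test}\hfil
\board{-3}{4}{-5}{4}{0/0,2/0,4/0,0/2,0/4,-1/0,-1/-2,-1/-4,0/-1,2/-1,2/-3,2/-5}{1/0,3/0,0/1,0/3}{}{launcher}\hfil
\board{-4}{5}{-6}{6}{0/-6,0/-4,0/-2,0/0,0/2,0/4,0/6,-1/0,1/1,1/-1,1/3,1/-3,3/3,3/-3,5/3,5/-3}{1/2,1/-2,2/3,2/-3,4/3,4/-3}{1/0,-2/5,-2/-5}{refuge}
\caption{The devices. Pale discs are red pawns, white squares are holes, black discs are black pawns, and black rings are black kings. North is up.}\label{FigDevices}
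\end{figure}

\device{Stop} A channel $\dots,(4,0),(2,0),(0,0)$ comes to an end. The runner halts at $(0,0)$. Red must capture it with the pawn at $(-1,0)$, which lands at $(1,0)$. The device gives Black no capture in reply.

\device{Relay} Add to the stop a black king at $(-3,0)$ and an outgoing channel $(-1,2),(-1,4),\dots$. Red's capture vacates $(-1,0)$, and the king must jump there and continue along the outgoing channel as the new runner.

A relay changes the class of the runner by $(1,0)$, and a reflected relay changes it by $(0,1)$. A finite chain of channels joined by relays is a {\it wire}. Play along a wire is forced, and its channels can be given any classes we like. If the incoming channel of a relay is reduced to the single hole $(0,0)$, we call the device a {\it starter}. On a turn when she has no capture, Red may release its king by stepping from $(-1,0)$ to $(0,0)$.

\device{Fork} Add to the relay a hole at $(0,1)$, a black king at $(0,-3)$, and a second outgoing channel $(2,-1),(4,-1),(4,-3),(4,-5),\dots$. Red now has two captures. If she captures from $(-1,0)$, play proceeds as in the relay. If she captures from $(0,-1)$, the second king must jump to $(0,-1)$ and leave by the second channel. In either case the other king stays frozen.

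\device{Trap} Add to the stop black pawns at $(-2,0)$, $(-1,-1)$ and $(-1,2)$. After Red's capture, the pawn at $(-1,2)$ must jump to $(-1,0)$. Its western and southern neighbors are then black, and all three pawns are frozen. The device gives Red no capture in reply.

\device{Trip} A channel passes through the holes $(0,n)$ for odd $n$. There is a black king at $(-2,0)$ and an outgoing channel $(2,0),(4,0),\dots$. A passing runner removes the pawn at $(0,0)$. On Black's next turn the king can jump to $(0,0)$ and go on along the outgoing channel.

\device{Signal} A channel $\dots,(1,-3),(1,-1),(1,1),(3,1),(5,1),\dots$ passes by a black pawn at $(0,0)$. There is a black king at $(-3,0)$ and an outgoing channel $(-1,2),(-1,4),\dots$. A passing runner removes the pawn at $(1,0)$, so that Red can capture from $(-1,0)$, which releases the king as in the relay. In this way play continues even if the passing runner has gone off to infinity.

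\device{Track test} A track passes through the holes $(0,n)$ for odd $n$. An incoming channel $\dots,(4,0),(2,0)$ approaches the track pawn at $(0,0)$. There is a black king at $(-3,0)$ and an outgoing channel $(-1,2),(-1,4),(-3,4),(-5,4),\dots$.

If this part of the track has been jumped, the test {\it succeeds}. The runner must go on to $(0,0)$, and the device acts as a relay. Otherwise the test {\it fails}. The runner halts at $(2,0)$, it is captured from $(1,0)$, and the device gives Black no capture in reply. After a failed test Red is left with one capture, the single jump from $(-1,0)$ to $(1,0)$.

\device{Channel test} The channel to be tested passes through the holes $(0,n)$ for odd $n$. The incoming channel is $\dots,(5,2),(3,2),(1,2),(1,0)$. There is a black king at $(3,-1)$, and there are two outgoing channels,
$$(-1,0),(-3,0),\dots\qquad\text{and}\qquad(1,-3),(1,-5),(3,-5),(5,-5),\dots.$$
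If the tested channel is unused, the incoming runner must jump the pawn at $(0,0)$ and leave by the first of these. If it has been used, the runner halts at $(1,0)$ and is captured from $(1,-1)$. The king must then jump to $(1,-1)$ and leave by the second.

\device{Launcher} Two tracks leave the hole $(0,0)$, one to the east and one to the north. There are two incoming channels,
$$\dots,(-1,-4),(-1,-2),(-1,0)\qquad\text{and}\qquad\dots,(2,-5),(2,-3),(2,-1),(0,-1),$$
which we call the first and second {\it entrances}. A runner using the first halts at $(-1,0)$ and is captured from $(-2,0)$. A later runner using the second halts at $(0,-1)$ and is captured from $(0,-2)$. In each case the capturing pawn lands at $(0,0)$ and must continue along an unused track. The {\it royal launcher} has only the first entrance and the eastward track, and has a red king at $(-2,0)$.

\device{Refuge} A channel occupies the entire column $x=0$, with holes $(0,n)$ for all even $n$, and there is an extra hole at $(-1,0)$. A track
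$$\dots,(5,-3),(3,-3),(1,-3),(1,-1),(1,1),(1,3),(3,3),(5,3),\dots$$
passes alongside it, but the track piece at $(1,0)$ is a king. There are further black kings at $(-2,n)$ for all $n\equiv5\pmod{10}$.

\begin{lemma}\label{Quiet}
The devices operate as described and offer no other captures, before, during or after their operation. Before and after the operation of a device, its black pieces that do not belong to tracks are frozen, whether or not the tracks have been jumped.
\end{lemma}

\begin{proof}
Each king off the tracks has red pawns on the two nearest squares in every direction. The only one of these eight squares that is ever vacated before the king moves is the landing square named in its description. The pawn of the signal and the three pawns of the trap have the two nearest squares to the west and south occupied, as well as their neighbors to the east and north. The descriptions account for every change to these squares.

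The track pieces whose surroundings differ from those on an ordinary track are the following. The pawns at $(0,2)$ and $(0,4)$ in the track test, the pawns at $(1,\pm2)$ in the refuge, and the pawn at $(1,0)$ in the launcher once the second entrance is used, all have holes to the west and south. So they neither capture nor are captured. The same is true of the king at $(1,0)$ in the refuge, which also has a hole to the north and two red pawns to the east. The remaining case is the tested pawn after a failed test, which we have described.

A runner can leave its route only for a hole of its own class, two steps away across a red pawn. In figure \ref{FigDevices} there is no such hole, even counting the squares emptied during play. Some emptied squares of the right class do lie two steps from the route, such as $(0,\pm2)$ in the trip and the track test, but then the square between is a hole. Finally, at each place where a runner halts, the captures listed are those given by the first of our two facts, and only in the launchers does the capturing piece land next to another black piece.
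\end{proof}

The refuge is Black's reward for obtaining a free move.

\begin{lemma}\label{Refuge}
Suppose that a position contains an undisturbed refuge, that Black is to move and has no capture, and that Red has no capture except possibly the one left by a failed track test. Then the position has no value.
\end{lemma}

\begin{proof}
Black steps with the king from $(1,0)$ to $(0,0)$, which offers Red no new capture. Her reply is either a step or the single jump at the distant test. A step changes two adjacent squares, so it leaves untouched at least one of the half-columns $\{(0,n)\mid n\geq1\}$ and $\{(0,n)\mid n\leq-1\}$. Black jumps to infinity along that half-column.

Call a black king {\it loose} if it is able to step or jump and no other black piece is within two steps of it. Infinitely many of the kings at $(-2,n)$ are now loose. We claim that any move leaves all but finitely many loose kings loose. A move fills at most one square, and emptying other squares never immobilizes a king. A black move displaces only one black piece. Two pieces captured in succession are two steps apart, so a red move that captures a loose king captures nothing else. This proves the claim. Black therefore has a legal move at every later turn, however play proceeds.
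\end{proof}

\section{The omega one of infinite draughts}

We shall embed in draughts a simpler game, played with infinite rows of bits. Fix $r\geq2$. For a {\it row} $x\in2^\omega$, let $x[j]$ be the block of $2r$ bits $x(rj),\dots,x(rj+2r-1)$. A {\it rule} is a set $F\subseteq2^{2r}\times2\times2^{2r}$ of forbidden patterns. We say that $x'$ {\it follows} $x$ and $y$ if
$$(x[j],\,y(j),\,x'[j])\notin F\qquad\text{for all }j.$$
In each round of the {\it row game}, Black plays some $y\in2^\omega$, and Red must replace the current row $x$ by one that follows $x$ and $y$. She wins on reaching an {\it accepting} row, meaning one with $x(0)=1$.

Define the {\it rank} $\rho(x)$ by recursion: $\rho(x)\leq\alpha$ if $x$ is accepting, or if for every $y$ some $x'$ following $x$ and $y$ has $\rho(x')<\alpha$.

\begin{lemma}\label{Rows}
From $\varphi$ one can compute a rule, and from $\vec a$ a non-accepting row $x_{\vec a}$, such that $x_{\vec a}$ has a rank if and only if $\vec a\in I_\varphi$. In that case
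$$|\vec a|_\varphi\leq\rho(x_{\vec a})<\omega^2\cdot(|\vec a|_\varphi+1).$$
If $\vec a$ is parameter-free, then $x_{\vec a}$ is eventually periodic.
\end{lemma}

\begin{proof}
Consider a machine with finitely many states and finitely many registers, each holding an element of $2^\omega$, and with one head that scans the same place in all the registers. According to the state and the scanned bits, it takes one of the following steps and changes state.
\begin{enumerate}
\item[(a)] Take an ordinary Turing machine step, never moving left of place $0$.
\item[(b)] Replace a register by a real chosen by Black, or by a real chosen by Red.
\item[(c)] Copy one register to another.
\item[(d)] Accept, provided that a specified register is identically zero. If it is not, there is no next configuration.
\end{enumerate}
Code a configuration by a row, divided into cells of $r$ bits. Every cell begins with a bit saying whether the machine has accepted, followed by the state and the scanned bits. Cell $j$ also holds the $j$th bit of each register, and flags saying whether $j=0$ and whether the head is at $j$.

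Suppose that $x$ codes a configuration, and let $y$ be the real offered by Black, which is ignored unless he is to choose. Every cell of $x$ determines which step is to be taken. So the assertion that $x'$ codes a next configuration is a conjunction of conditions on pairs of adjacent cells. These say that the common data are the same in both cells, that the recorded scanned bits are correct at the head, that the flags and register bits are updated correctly, and for (d) that the relevant bits are zero. Thus the machine is an instance of the row game, with one step per round.

We program it to evaluate $\varphi$, written with distinct bound variables and with negations only on atomic formulas not involving $X$. Each variable has a register, and a number $n$ is represented by a real whose first $1$ is at place $n$. There are some scratch registers, and one register that stays zero, which is used for erasing and for accepting unconditionally. A player makes a binary choice by filling a scratch register, whose first bit is then read. The machine treats a subformula as follows.
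\begin{itemize}
\item At a conjunction Black chooses a conjunct, and at a disjunction Red chooses a disjunct.
\item At a universal quantifier Black fills the register of the variable, and at an existential quantifier Red does. For a number variable the machine then searches for the first $1$, and so runs forever if there is none. Before the search for a number of Black's, Red may choose instead to apply (d) to his register.
\item At an atomic or negated atomic formula not involving $X$, the machine computes the truth value. It accepts if the formula is true and runs forever otherwise.
\item At $X(\vec u)$, it copies the values of $\vec u$ into the registers of $\vec v$, by way of scratch registers, and begins $\varphi$ again.
\end{itemize}
Let $x_{\vec a}$ code the configuration that begins $\varphi$ with the values $\vec a$. We claim that for a configuration $z$ that begins a subformula $\psi$:
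\begin{enumerate}
\item[(i)] if $\rho(z)\leq\alpha$, then $\psi$ holds with $X$ interpreted as $I_\varphi^{<\alpha}$;
\item[(ii)] if $\psi$ holds with $X$ interpreted as $I_\varphi^{<\alpha}$, then $\rho(z)\leq\omega^2\cdot\alpha+\omega\cdot m_\psi$, where $m_\psi\geq1$ is the height of the syntax tree of $\psi$.
\end{enumerate}
Both are proved by induction on $\alpha$, and within that on $\psi$. The atomic cases without $X$ are immediate. For connectives and quantifiers, the choices of the players are those in the definition of truth, except that a player may give a zero register in place of a number, which loses for that player. After each choice only finitely many steps precede acceptance or the next subformula, so that each level of the formula adds at most $\omega$ to the bound in (ii).

Suppose finally that $\psi$ is $X(\vec u)$. For (i), the configuration that restarts $\varphi$ has some rank $\beta<\alpha$, so the value of $\vec u$ lies in $I_\varphi^\beta$ by induction. For (ii), that value lies in $I_\varphi^\beta$ for some $\beta<\alpha$, so $\rho(z)$ is at most $\omega^2\cdot\beta+\omega\cdot m_\varphi$ plus a finite number, which is less than $\omega^2\cdot\alpha$. Taking $\psi=\varphi$ gives the lemma.
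\end{proof}

\begin{theorem}\label{Simulation}
From a rule $F$ and a non-accepting row $x$ one can compute a draughts position $P$, with Black to move, that has a value if and only if $x$ has a rank. In that case
$$\rho(x)\leq v(P)\leq\omega\cdot(1+\rho(x)).$$
If $x$ is eventually periodic, then $P$ is semilinear.
\end{theorem}

Let us describe $P$. Put $x_0=x$. In round $k\geq1$, Black will write a real $y_k$, Red will write a row $x_k$, and Black will have a chance to object. There are three structures for this round.

The {\it ribbon} $B_k$ is an infinite channel. It first passes a signal. Then, at each of an infinite sequence of its holes, a finite closed channel is attached, and we call these loop $0$, loop $1$, and so on. A runner on the ribbon cannot halt. At each junction it either goes on, or goes round the whole loop and then goes on. We put $y_k(j)=1$ if it uses loop $j$, and $y_k(j)=0$ otherwise.

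The {\it tape} $T_k$ begins at a launcher and is an infinite chain of {\it diamonds}. Diamond $i$ consists of two tracks, called {\it branches} $(i,0)$ and $(i,1)$. They run only north and east, and they have in common only their first hole and their last, which is the first hole of diamond $i+1$. A red pawn jumping along the tape writes a row by its choice of branches.

The {\it ladder} $\Lambda_k$ is an infinite channel with finite side channels, or {\it exits}, each ending at a relay. There is one {\it main exit}, and there is an exit $(j,c)$ for each $j\in\omega$ and $c\in F$. By taking exit $(j,c)$, Black alleges that $(x_{k-1}[j],y_k(j),x_k[j])=c$.

These are connected as follows. The outgoing channel of every track test ends in a trap.
\begin{enumerate}
\item[(W1)] A wire leads from the signal of $B_k$ to the first entrance of the launcher of $T_k$. Its last channel passes a trip, and a wire from this trip releases a runner onto $\Lambda_k$.
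\item[(W2)] The main exit of $\Lambda_k$ leads to a fork. One side leads to a track test on branch $(0,1)$ of $T_k$. The other releases a runner onto $B_{k+1}$.
\item[(W3)] Exit $(j,c)$ leads through a series of $4r$ forks, one for each bit of $x_{k-1}[j]$ and $x_k[j]$. If the bit has index $i$ and $c$ alleges that it is $b$, then one side of its fork leads to a track test on branch $(i,1-b)$ of the appropriate tape, and the other side continues the series. There is no tape $T_0$, so for a bit of $x_0$ we use instead a trap if $x_0(i)\neq b$ and a stop if $x_0(i)=b$. The series ends with a channel test on loop $j$ of $B_k$. The outcome that contradicts the alleged value of $y_k(j)$ leads to a trap, and the other to a stop.
\item[(W4)] A starter feeds a channel that passes a trip and ends in the second entrance of the launcher of $T_k$. The outgoing channel of this trip ends in a trap.
\end{enumerate}

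Finally, there is one more infinite track, the {\it snake}. It begins at a royal launcher, whose entrance is fed by a starter. It passes through a refuge, and then crosses every diamond of every tape at least once, without ever meeting itself. Wherever it crosses a branch, the branch runs north and the snake runs east and west, and the stretch of the snake to the east of the crossing ends in a turn to the south. In the initial position, the runner of $B_1$ has just been released.

\begin{lemma}\label{Layout}
All this can be placed on the board in accordance with the spacing convention, with no two channels crossing. The position is computable from $F$ and $x$, and it is semilinear if $x$ is eventually periodic.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=5.5,yscale=.7]
\begin{scope}
\clip (-.3,-2.3) rectangle (1.15,5.3);
\foreach \s in {0,-1}{\foreach \i in {0,...,5}{
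\draw[red!55] (\s+.25,\i)--(\s-.25,\i+.333)--(\s+1.75,\i+.667)--(\s+.25,\i+1);}}
\draw (.5,1.3)--(.125,6.3); \draw (.5,1.7)--(.125,6.7);
\draw (.5,3.3)--(.125,8.3); \draw (.5,3.7)--(.125,8.7);
\end{scope}
\draw[thick,->] (0,-2)--(0,5.6) node[above]{$B_k$};
\draw[thick,->] (.5,-1.5)--(.5,5.6) node[above]{$\Lambda_k$};
\draw[thick,->] (1,-2)--(1,5.6) node[above]{$B_{k+1}$};
\draw (0,-1.5)--(.25,0)--(.5,-1.5);
\draw (.5,-1.2)--(.75,-1.2)--(.75,.5);
\draw (.75,-1.2)--(1,-2);
\draw[thick] (0,4.5)--(.125,4)--(.125,5)--cycle;
\draw (.5,-.7)--(.125,4.3); \draw (.5,-.3)--(.125,4.7);
\node at (.25,-1.2) {\scriptsize (W1)};
\node at (.72,-1.8) {\scriptsize (W2)};
\end{tikzpicture}
\caption{The plan of round $k$. The pale zigzags are the center lines of $T_{k-1}$ and $T_k$, and the slanted segments are the wires (W3). The snake and the tape $T_{k+1}$ are omitted.}\label{FigPlan}
\end{figure}

\begin{proof}
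We first draw a plan with polygonal curves in a plane with coordinates $(u,w)$, as in figure \ref{FigPlan}. The ribbon $B_k$ runs up the line $u=k$, and the ladder $\Lambda_k$ runs up the line $u=k+\frac12$. Loop $j$ is the triangle with vertices $(k,rj+2r+\frac12)$, $(k+\frac18,rj+2r)$ and $(k+\frac18,rj+2r+1)$.

Let $f$ be the piecewise linear function of period $1$ with the values $\frac14,-\frac14,\frac74$ at $0,\frac13,\frac23$. The two branches of diamond $i$ of $T_k$ run close by on either side of the curve $u=k+f(w)$, for $i\leq w\leq i+1$. Different tapes are then disjoint. Between heights $i$ and $i+1$, each branch of diamond $i$ of both $T_k$ and $T_{k-1}$ passes right across the strip $k\leq u\leq k+\frac12$.

Choose distinct numbers $h_c\in(0,1)$ for $c\in F$. The wire from exit $(j,c)$ follows the segment from $(k+\frac12,\,rj-h_c)$ to $(k+\frac18,\,rj+2r+1-h_c)$. These segments are parallel and disjoint. Each ends on its loop, and because it spans the heights from $rj$ to $rj+2r$, it meets every branch that it has to test. We put the corresponding fork, test and trap at such a meeting point. The wires (W1) and (W2) run as in the figure. The trip of (W1) and all of (W4) are placed at the launcher $(k+\frac14,0)$. No two channels cross in this plan.

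For the snake, take the parts of the lines $u+w=n+\theta$, for $n\in\Z$, that lie in the quadrant $u\geq0$, $w\geq-3$. Join them into a single path, alternately along the two sides of the quadrant. Since $u+w$ increases by $1$ from one end of a diamond to the other, the snake meets every diamond. By a choice of $\theta$ and small periodic perturbations, we may assume that all the curves are in general position.

Now map the plan to the board by $(u,w)\mapsto(Mw+Nu,\,Mw-Nu)$. Here $M$ and $N$ are even integers, with $M/N$ so large that every branch is increasing in both coordinates. A period of the plan contains only finitely many crossings, junctions and sites of devices, and we give each of these a small disc of its own. By enlarging $M$ and $N$ in proportion, we obtain as much room as we please. Outside the discs, replace each curve by a nearby path of long straight stretches with holes of class $(0,0)$, using staircases that run north and east for the branches.

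Inside each disc we insert the required crossing, junction or devices and connect them up. The branches can still run north and east, since they do so in the launcher, the track test and the crossings. Devices on ribbons and tracks are translated so that the ribbon or track has class $(0,0)$. Wires are brought to and from the other classes by relays, and they may cross a track in class $(0,0)$ whenever they need to reach its other side. No relay is needed between a trip and its launcher, since we may translate the trip. At most three channels leave the disc of any device, so the device or its reflection has them in the required cyclic order.

The first coordinate is bounded below on the image of the quadrant. We may therefore put the refuge to the west of everything else, with the royal launcher and its starter between them. The plan is periodic in both directions away from the sides of the quadrant, and periodic along each side, and we make the same choices at corresponding places. The only exception is the choice between traps and stops in round $1$, which is read off from $x$. This gives the last assertions of the lemma.
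\end{proof}

\begin{proof}[Proof of theorem \ref{Simulation}]
We begin by listing the possible courses of a round. By lemma \ref{Quiet} and the spacing convention, the only captures are those provided by the current runner or device, and every turn described here is a capture.

First the runner of $B_k$ writes $y_k$, which may be any real, and disappears. It has passed the signal, and so forced play along (W1) sends a red pawn into $T_k$. This pawn may take one branch of every diamond and disappear, in which case we say that $T_k$ is written {\it cleanly}. Its only alternative is to turn east onto the snake at some crossing. It then halts for good at the next corner, since it cannot jump south. The black pawn to its south faces away from it, so no capture is created.

In either case the red pawn touches at most one branch of each diamond and no other tape. Put $x_k(i)=1$ if it captured any pawn of branch $(i,1)$, and $x_k(i)=0$ otherwise. A test on branch $(i,b)$ can succeed only if $x_k(i)=b$. If the tape was written cleanly, then the test succeeds exactly when $x_k(i)=b$, and every row can be written cleanly.

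The king released by the trip of (W1) now moves, and forced play brings a runner onto $\Lambda_k$. It either disappears up the ladder or takes an exit. After an exit, the only choices are Red's choices at the forks. So after finitely many turns the round ends in one of three ways.
\begin{enumerate}
\item[(A)] The runner of $B_{k+1}$ is released, and the next round begins.
\item[(B)] A stop is reached or a track test fails. Black is to move and has no capture. By lemma \ref{Refuge}, the position has no value.
\item[(C)] A trap has operated, or the runner has disappeared up the ladder. Red is to move, and neither player has a capture.
\end{enumerate}

We claim that in case (C), if $T_1,\dots,T_k$ were all written cleanly, then the position has finite value. Red first clears these tapes one at a time. She operates the starter of (W4), and Black's runner must pass the trip and halt in the second entrance. She captures it, and continues along the one remaining branch of every diamond. Black must then move the king released by the trip, which runs into its trap, and Red is again free to step.

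When the $k$ tapes have been cleared, she operates the last starter. Black's runner must halt in the royal launcher, and the red king captures it and sets off along the snake. Each time the king first meets a diamond of an unused tape, it goes once round that diamond and then resumes its way along the snake. The diamonds and the snake have no pieces in common, and all their holes are empty, so this is a legal infinite jump. It captures every remaining piece of every track. All the other black pieces are frozen by lemma \ref{Quiet}, so Black has no move. This proves the claim.

Call the position at the beginning of round $k$ an {\it opening}, with {\it current row} $x_{k-1}$. For the lower bound, we show by induction on $\alpha$ that if an opening has value $\alpha$, then its current row has rank at most $\alpha$. We may assume that this row is not accepting. Let Black write any $y_k$, and let Red always play so as to reduce the value. Her row $x_k$ must follow $x_{k-1}$ and $y_k$. Otherwise Black takes an exit $(j,c)$ whose allegation is true, and every choice at the forks of (W3) leads to case (B).

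Now let Black take the main exit. If Red chooses the test, then it must succeed, so that $x_k$ is accepting and $\rho(x_k)=0<\alpha$. If she chooses to go on, then she reaches an opening of value less than $\alpha$, and $\rho(x_k)<\alpha$ by induction. Since $y_k$ was arbitrary, $\rho(x_{k-1})\leq\alpha$.

For the upper bound, consider an opening at which all earlier tapes were written cleanly and the current row has rank $\alpha\geq1$. We show by induction on $\alpha$ that it has value at most $\omega\cdot(1+\alpha)$. Given $y_k$, Red writes cleanly a row $x_k$ that follows $x_{k-1}$ and $y_k$ and has rank $\beta<\alpha$. If Black disappears up the ladder, we are in case (C). If he takes an exit $(j,c)$, then his allegation is wrong about some bit, and Red steers play to the test of that bit, reaching case (C) again. If he takes the main exit and $x_k$ is accepting, she chooses the test, with the same result. All these positions have finite value by the claim.

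In the remaining case she goes on to the next opening, whose value is at most $\omega\cdot(1+\beta)$ by induction. The forced moves add only a finite amount. So once $y_k$ has been written, the value is less than $\omega\cdot(1+\beta+1)\leq\omega\cdot(1+\alpha)$. Taking the supremum over $y_k$ completes the induction. Since $P$ is an opening with current row $x$, the theorem follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{Main}]
Apply theorem \ref{Simulation} to the rule and row of lemma \ref{Rows}. We obtain a position that Red wins if and only if $\vec a\in I_\varphi$, and whose value is then at least $|\vec a|_\varphi$. It is semilinear when $\vec a$ is parameter-free. With theorem \ref{Upper}, this proves statement 4.

It also shows that the values are unbounded in $\kR$, and that the values of semilinear positions are unbounded in $\kappa_0$. Since the values form an initial segment, theorem \ref{Upper} now gives statement 1 and the equations of statement 2. A single real can list all the semilinear positions with Black to move that Red wins. Tag the induction of theorem \ref{Upper} with the condition that every position on this list has entered. The result is a stage at least $\kappa_0$, and so $\kappa_0<\kR$.

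For statement 3, let each real $a$ code a binary relation $\prec_a$ on $\omega$, and let $\varphi(a,n,X)$ say
$$\prec_a\text{ is ill-founded, or }\forall m\,(m\prec_a n\to X(a,m)).$$
The stage of $(a,0)$ is $0$ if $\prec_a$ is ill-founded, and is otherwise the rank of $0$ in $\prec_a$. These stages are countable and unbounded in $\omega_1$, and by lemma \ref{Rows} the same is true of the ranks $\rho(x_{(a,0)})$. Add to the machine an initial step in which Black fills the register of $a$. The new initial row is eventually periodic and has rank $\sup_a(\rho(x_{(a,0)})+1)=\omega_1$. The corresponding position is semilinear, and its value lies between $\omega_1$ and $\omega\cdot(1+\omega_1)=\omega_1$.
\end{proof}

\section{Independence and definable strategies}\label{Independence}

A semilinear position has a finite description, and so it makes sense to ask about the same position in different models of set theory.

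\begin{corollary}\label{Sentences}
From each sentence $\sigma$ of second-order arithmetic one can compute a semilinear position such that, provably in ZFC, Red wins if and only if $\sigma$ holds. Furthermore:
\begin{enumerate}
\item There is a semilinear position that Red wins in $L$, but not in the extension of $L$ by a Cohen real. If ZFC is consistent, then it neither proves nor refutes that she wins this position.
\item There is a semilinear position that Red wins if and only if projective determinacy holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply theorem \ref{Main} to $\sigma$, regarded as a formula in which $X$ does not occur. For statement 1, let $\sigma$ say that every real is constructible. For statement 2, note that the satisfaction relation of second-order arithmetic is inductive, since Tarski's clauses are positive when negations stand only on atomic formulas. Projective determinacy says that every sentence on a certain computable list is true. By tagging, it is equivalent to $\vec a\in I_\varphi$ for some $\varphi$ and some parameter-free $\vec a$.
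\end{proof}

Although theorem \ref{Main} identifies the omega one of draughts, its cardinality is beyond the reach of ZFC.

\begin{corollary}
If ZFC is consistent, then it does not decide whether some position of infinite draughts has value $\omega_2$.
\end{corollary}

\begin{proof}
Under the continuum hypothesis, $\kR<\omega_2$ by observation \ref{Size}. On the other hand, Harrington \cite{Har} proved it consistent with ZFC that the reals have a projective well-ordering while $2^{\aleph_0}\geq\aleph_2$. In that case $\kR>\omega_2$ by the same observation, and so $\omega_2$ is a value.
\end{proof}

A player who can win a chess position can do so by a strategy that is hyperarithmetic in the position \cite{EH}. In draughts there need be no definable winning strategy at all.

\begin{theorem}
There is a semilinear position with the following property. In the extension of $L$ by $\aleph_1$ Cohen reals, Red wins it, but she has no winning strategy that is definable from ordinals and reals.
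\end{theorem}

\begin{proof}
Take the position of corollary \ref{Sentences} for the sentence $\forall a\,\exists b\,(b\notin L[a])$, which is true in this extension. In its first round Black fills the register of $a$, and in its second Red fills the register of $b$.

Suppose that $\tau$ is a winning strategy. Given $a$, let Black write $a$ in the first round and zero in the second, taking the main exit both times, and let Red follow $\tau$. Every position reached has a value. So by the proof of theorem \ref{Simulation}, her rows obey the rule, she goes on to the third round, and $x_2$ has a rank. By claim (i) in the proof of lemma \ref{Rows}, the real $g(a)$ that $x_2$ places in the register of $b$ is not in $L[a]$. The function $g$ is definable from $\tau$.

The rest is the standard homogeneity argument for Cohen forcing, due to Levy \cite{Levy}. If $\tau$ is definable from ordinals and finitely many reals, let $a$ code a countable initial part of the generic sequence, long enough that those reals lie in $L[a]$. The universe is an extension of $L[a]$ by weakly homogeneous forcing, and $g(a)$ is definable there from parameters in $L[a]$. Hence $g(a)\in L[a]$, a contradiction.
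\end{proof}

Let us close with a question. Our positions rely throughout on the obligation to jump and the obligation to keep jumping. Hamkins and Leonessi \cite{HL} obtain all countable values also when the second obligation is dropped. The upper bounds of theorem \ref{Upper} hold with or without either obligation, but our construction does not apply to these variants. Is their omega one also $\kR$?

\end{document}
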